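# The right-shift property does not imply the left-shift property

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his 1993 classification of Calderón couples, Kalton asked whether a sequence space can have one of the two shift properties without the other. We construct reflexive examples whose one-sided constant is arbitrarily close to 1, and we show that constant 1 is impossible. We also obtain rearrangement invariant spaces that are stretchable but not compressible. In particular, for each $1<p<\infty$ there is such a space $X$ for which, when $q\neq p$, the pair $(X,L_q)$ is a Calderón couple if and only if $q>p$.

## 1. Introduction

A *Köthe sequence space* is a Banach lattice of sequences, indexed by an interval of $\mathbb Z$, that contains the unit vectors $e_s$ and has the Fatou property. Write $x<y$ if the support of $x$ lies entirely to the left of that of $y$. Let $\operatorname{rs}(E)$ and $\operatorname{ls}(E)$ be the least constants in $[1,\infty]$ such that
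$$
\Big\|\sum y_n\Big\|\le \operatorname{rs}(E)\Big\|\sum x_n\Big\|,\qquad 
\Big\|\sum x_n\Big\|\le \operatorname{ls}(E)\Big\|\sum y_n\Big\|
$$
for every finite system $x_1<y_1<x_2<y_2<\cdots$ of finitely supported nonzero vectors with $\|x_n\|=\|y_n\|$. The space $E$ has the *right-shift property* (RSP) if $\operatorname{rs}(E)<\infty$, and the *left-shift property* (LSP) if $\operatorname{ls}(E)<\infty$. Both properties are preserved by weights and by equivalent lattice norms. Reversing the order of the coordinates interchanges them.

For a rearrangement invariant (r.i.) space $X$ on $[0,1]$ or $[0,\infty)$ with the Fatou property, define $E_X$ by
$$\|c\|_{E_X}=\Big\|\sum_n c_n\chi_{[2^n,2^{n+1})}\Big\|_X,$$
where $n<0$ or $n\in\mathbb Z$, respectively. The space $X$ is *stretchable* if $E_X$ has (RSP), and *compressible* if $E_X$ has (LSP). Every $L_q$ has both properties.

A Banach couple is a *Calderón couple* if all its interpolation spaces are monotone with respect to Peetre's $K$-functional. Write $p_X\le q_X$ for the Boyd indices of $X$.

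**Kalton's theorem** [K1, Section 5]. *The pair $(X,L_\infty)$ is a Calderón couple if and only if $X$ is stretchable. If $q_X<p_Y$, then $(X,Y)$ is a Calderón couple if and only if $X$ is stretchable and $Y$ is compressible.*

### The problem and earlier results

Kalton could not decide whether the two conditions in this theorem differ. He asked [K1, Section 2]:

> Does there exist a Köthe sequence space with (LSP) and not (RSP)?

He also noted that he had no r.i. space that is only stretchable or only compressible. The question for sequence spaces is recorded again by Casazza and Kalton [CK].

The two properties agree in the classical settings. Kalton proved that a symmetric sequence space with either property is an $\ell_p$, and that an Orlicz space satisfying $\Delta_2$ is stretchable exactly when it is compressible [K1, Proposition 2.3 and Section 6]. Tsirelson's space has both properties. As reported in [K1], Bellenot gave an example for the corresponding question about simple shifts, whereas the shift properties concern all block bases at once.

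Later work studies the two-sided property [CK, R, AMT], or uses the two properties as separate hypotheses [KT]. I know of no earlier example separating them.

### Results

Let $\tau$ be the translation $\tau e_s=e_{s+1}$.

**Theorem 1.** *Let $1<p<\infty$ and $\eta>0$. There is a Köthe sequence space $E$ on $\mathbb Z$, with $\|e_s\|=1$ for all $s$, such that:*

1. *$\operatorname{rs}(E)\le1+\eta$;*
2. *the restrictions of $E$ to the positive and to the negative integers both fail (LSP);*
3. *$\|\tau^k\|\le(1+\eta)^{\sqrt{|k|}}$ for all $k\in\mathbb Z$;*
4. *$E$ is an $\ell_p$-sum of finite-dimensional lattices, and hence is reflexive.*

Reversing the order answers Kalton's question as stated. Property 3 lets us transfer the example to function spaces.

**Theorem 2.** *Let $1<p<\infty$. On each of $[0,1]$ and $[0,\infty)$ there are r.i. spaces $X$ and $Y$ with the Fatou property, with both Boyd indices equal to $p$, and with fundamental functions equivalent to $t^{1/p}$, such that:*

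- *$X$ is stretchable and not compressible;*
- *$Y$ is compressible and not stretchable.*

*For $q\in[1,\infty]\setminus\{p\}$, the pair $(X,L_q)$ is a Calderón couple if and only if $q>p$, and $(Y,L_q)$ is one if and only if $q<p$.*

The last theorem shows that $\eta=0$ is impossible, and that in finite dimensions the gap grows like a power of the logarithm.

**Theorem 3.** *There is an absolute constant $C$ with the following properties.*

1. *If $\operatorname{rs}(E)=1$, then $\operatorname{ls}(E)\le C$.*
2. *If $\dim E=N\ge2$, then $\operatorname{ls}(E)\le C\operatorname{rs}(E)\log N$.*
3. *For each $\eta>0$ there are $c>0$ and lattices $E$ of arbitrarily large dimension $N$ with $\operatorname{rs}(E)\le1+\eta$ and $\operatorname{ls}(E)\ge(\log N)^c$.*

### Method

Astashkin, Maligranda and Tikhomirov [AMT] treat $K$-monotonicity as the freedom to replace successive blocks by blocks of equal norm. They show that this freedom survives an unbounded perturbation of $L_p$, provided the perturbation stays bounded over mass ratios that are polynomial in the number of blocks [AMT, Sections 3–4].

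We work on a tree, where a similar bound controls the blocks that cross the boundary of a node (Step 4 of Proposition 6). This leaves room to put an asymmetric term inside each node. The gradient of that term rises slowly and drops abruptly, like a function in one-sided BMO [MT].

To make block replacement a linear condition, we describe norms by their entropy, or indicator, functions. This device is due to Gillespie [G], Kalton [K2], and Odell and Schlumprecht [OS]. We prove what we need about it. The only substantial result quoted without proof is Kalton's theorem, which is used only for the last sentence of Theorem 2.

## 2. Norms from entropy functions

Let $\mathcal M$ be the cone of finitely supported nonnegative sequences on $\mathbb Z$. Write $u(S)=\sum_{s\in S}u(s)$ and $|u|=u(\mathbb Z)$, and put
$$\operatorname{Ent}(u)=\sum_s u(s)\log\frac{|u|}{u(s)}.$$

Call a function $F$ on $\mathcal M$, or on $\mathbb R_+^d$, *regular* if it is positively homogeneous of degree one, continuous on each finite-dimensional coordinate cone, and smooth on each open face $\{u:\operatorname{supp}u=S\}$. **Derivatives at $u$ are always taken in directions $h$ supported in $\operatorname{supp}u$.** The gradient of a regular function is homogeneous of degree zero, and Euler's identity $\langle\nabla F(u),u\rangle=F(u)$ holds. We write $D^2F(u)[h]$ for the second derivative in the direction $h$.

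Put
$$\|h\|_u^2=\sum_s\frac{h(s)^2}{u(s)},\qquad 
\operatorname{Var}_u(h)=\|h\|_u^2-\frac{h(\mathbb Z)^2}{|u|}=\min_{t\in\mathbb R}\|h-tu\|_u^2 .$$
Then $D^2\operatorname{Ent}(u)[h]=-\operatorname{Var}_u(h)$. The Hessian of a regular function at $u$ annihilates $u$. Therefore
$$|D^2F(u)[h]|\le C\|h\|_u^2\ \text{ for all }h
\quad\Longrightarrow\quad
|D^2F(u)[h]|\le C\operatorname{Var}_u(h)\ \text{ for all }h. \tag{1}$$

A *balanced system* is a finite system $u_1<v_1<u_2<v_2<\cdots$ of nonzero elements of $\mathcal M$ with $|u_n|=|v_n|$. We always write
$$u=\sum u_n,\qquad v=\sum v_n,\qquad w_n=u_n+v_n,\qquad w=u+v.$$
The system is *normalized* if $|u|=1$. The *defect* of $F$ on the system is
$$\Delta F=\Big(F(v)-\sum F(v_n)\Big)-\Big(F(u)-\sum F(u_n)\Big).$$
It is linear in $F$. Also $\Delta\operatorname{Ent}=0$, since both brackets then equal $\sum|u_n|\log(|u|/|u_n|)$.

**Lemma 4.** *Let $H$ be regular, with $H(e_s)=0$ for all $s$. Suppose that $H$ and $\operatorname{Ent}-H$ are concave. Then*
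$$\|x\|=\sup_{u\in\mathcal M,\ |u|=1}\ e^{H(u)}\prod_{s\in\operatorname{supp}u}|x(s)|^{u(s)} \tag{2}$$
*is the norm of a Köthe sequence space $E$ with $\|e_s\|=1$. Moreover:*

(a) *If $\Delta H\le c$ on all normalized balanced systems, then $\operatorname{rs}(E)\le e^c$.*

(b) *If a normalized balanced system consists of point masses, then $\operatorname{ls}(E)\ge e^{H(u)-H(v)}$. This bound is witnessed by vectors supported on those points.*

(c) *$\log\|\tau^k\|\le\sup_{|u|=1}|H(\tau^ku)-H(u)|$.*

*Proof.* Homogeneity, monotonicity, the Fatou property, the normalization and (c) follow directly from (2). Note also that
$$\langle u,\log|x|\rangle+H(u)\le|u|\log\|x\|\qquad(\operatorname{supp}u\subset\operatorname{supp}x).$$

For the triangle inequality, take nonzero $x,y\ge0$ and a probability vector $u$ supported in $\operatorname{supp}(x+y)$. Put $u'=ux/(x+y)$, $u''=uy/(x+y)$ and $\theta=|u'|$. The function $G=\operatorname{Ent}-H$ is concave and homogeneous, hence superadditive. Thus
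$$
\begin{aligned}
\langle u,\log(x+y)\rangle+H(u)
&=\sum u'\log\frac{x}{u'}+\sum u''\log\frac{y}{u''}-G(u)\\
&\le\theta\log\frac{\|x\|}{\theta}+(1-\theta)\log\frac{\|y\|}{1-\theta}
\le\log(\|x\|+\|y\|).
\end{aligned}
$$
Completeness follows from the Fatou property.

(a) Let $x_1<y_1<\cdots$ satisfy $\|x_n\|=\|y_n\|$, and put $x=\sum x_n$, $y=\sum y_n$. Take a probability vector $v=\sum v_n$ with $\operatorname{supp}v_n\subset\operatorname{supp}y_n$, and omit the indices with $v_n=0$. By compactness there are $u_n$ supported in $\operatorname{supp}x_n$, with $|u_n|=|v_n|$, such that
$$\langle u_n,\log|x|\rangle+H(u_n)=|u_n|\log\|x_n\|\ge\langle v_n,\log|y|\rangle+H(v_n).$$
Summing over $n$ gives
$$\langle v,\log|y|\rangle+H(v)\le\langle u,\log|x|\rangle+H(u)+\Delta H\le\log\|x\|+c.$$
Now take the supremum over $v$.

(b) Write $u_n=a_ne_{s_n}$ and $v_n=a_ne_{t_n}$, and put $c_n=\exp(-\partial_{t_n}H(v))$. By concavity and Euler's identity, $H(v')\le\langle\nabla H(v),v'\rangle$ for every $v'\in\mathcal M$ supported in $\operatorname{supp}v$, with equality at $v$. Hence $\|\sum c_ne_{t_n}\|=1$ and $\sum a_n\log c_n=-H(v)$. Testing (2) with $u$ gives $\|\sum c_ne_{s_n}\|\ge e^{H(u)-H(v)}$. ∎

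## 3. The function at one node

Fix an integer $K\ge1$, and put
$$L=2^K,\qquad d=2L+K+2\le4L.$$
Write the coordinates of $m\in\mathbb R_+^d$, in order, as
$$m=(\alpha_1,\dots,\alpha_L;\ z_1,\dots,z_{K+1},\ \zeta;\ \beta_1,\dots,\beta_L).$$
We call the $\alpha$-coordinates the *left guard* and the $\beta$-coordinates the *right guard*.

Let $b(x,y)=xy/(x+y)$, with $b(0,0)=0$. Let $Z_i=z_i+\dots+z_{K+1}$, with $Z_{K+2}=0$. Define
$$A=\frac1L\sum_{i<j}b(\alpha_i,\alpha_j),\qquad 
P=\sum_{i=1}^K b(z_i,Z_{i+1}),\qquad 
B=\frac1L\sum_{i<j}b(\beta_i,\beta_j),$$
$$\psi(m)=\Big(\frac1A+\frac1P+\frac1B\Big)^{-1},$$
with $\psi=0$ if $APB=0$. The function $\psi$ does not depend on $\zeta$.

On each open face, each of $A,P,B$ is either identically zero or positive and smooth. So $\psi$ is regular. It is nondecreasing in each coordinate, and $0\le\psi(m)\le|m|$. For $m_i>0$ put
$$\lambda_i(m)=\frac{\log(|m|/m_i)}{\log L}.$$

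**Lemma 5.**

(a) *$|D^2\psi(m)[h]|\le15\operatorname{Var}_m(h)$.*

(b) *If $i$ belongs to a guard and $m_i>0$, then $0\le\partial_i\psi\le\min(1,\lambda_i)$. For either guard $\Gamma$,*
$$\psi(m)\le\sum_{i\in\Gamma}m_i\lambda_i(m).$$

(c) *If $z_j>0$, then $\partial_{z_j}\psi\le1+\log(Z_1/Z_j)$. If also $i<j$ and $z_i>0$, then*
$$\partial_{z_j}\psi-\partial_{z_i}\psi\le2+\log(Z_{i+1}/Z_j).$$

(d) *There are probability vectors $m^-,m^+$ with $(z_{K+1},\zeta)$ equal to $(\frac1{3L},0)$ and $(0,\frac1{3L})$ respectively, whose other coordinates agree and are positive, such that*
$$\psi(m^-)-\psi(m^+)\ge\frac{K}{972L}.$$

*Proof.* On a face where $\psi>0$ we have
$$D\psi=\sum_{F\in\{A,P,B\}}\kappa_F\,DF,\qquad \kappa_F=(\psi/F)^2\le1 .$$
On the other faces, the assertions about derivatives of $\psi$ are trivial.

(a) Differentiating again in the direction $h$ gives
$$D^2\psi=\sum_F\kappa_FD^2F+2\psi^3\Big(\sum_F\frac{DF}{F^2}\Big)^2-2\psi^2\sum_F\frac{(DF)^2}{F^3}.$$
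By Cauchy–Schwarz, the middle term is at most the absolute value of the last. Hence
$$|D^2\psi|\le\sum_F S_F,\qquad S_F=|D^2F|+2\frac{(DF)^2}{F}.$$

For $x,y>0$, the derivatives of $b$ in the direction $(x\xi,y\sigma)$ are
$$Db=b\,\frac{y\xi+x\sigma}{x+y},\qquad D^2b=-2b\,\frac{xy}{(x+y)^2}(\xi-\sigma)^2.$$
So both $(Db)^2/b$ and $|D^2b|$ are at most $b(\xi^2+\sigma^2)$.

Each $F$ is a positive combination $\sum c_rb_r$ of such terms, evaluated at linear forms. We omit the terms that vanish on the face. Cauchy–Schwarz gives $(DF)^2/F\le\sum c_r(Db_r)^2/b_r$. Therefore
$$S_F\le3\sum_r c_rb_r(\xi_r^2+\sigma_r^2),$$
where $\xi_r,\sigma_r$ are the relative increments of the two arguments of $b_r$.

Since $b(x,y)\le\min(x,y)$, this bounds $S_A$ and $S_B$ by three times the corresponding guard's part of $\|h\|_m^2$.

For $P$, let $z_i\xi_i$ and $Z_i\sigma_i$ be the increments of $z_i$ and $Z_i$, and put $b_i=b(z_i,Z_{i+1})$. The identities
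$$z_i\xi_i^2+Z_{i+1}\sigma_{i+1}^2=Z_i\sigma_i^2+b_i(\xi_i-\sigma_{i+1})^2$$
telescope to give $\sum_{i\le K} b_i(\xi_i-\sigma_{i+1})^2\le\sum_{i\le K+1} z_i\xi_i^2$. Using $\xi^2+\sigma^2\le3\xi^2+2(\xi-\sigma)^2$ and $b_i\le z_i$, we get $S_P\le15\sum z_i\xi_i^2$. Thus $|D^2\psi|\le15\|h\|_m^2$, and (1) applies.

(b) Let $t=|m|/\alpha_i-1$. Then
$$\partial_{\alpha_i}A=\frac1L\sum_{j\ne i}\Big(\frac{\alpha_j}{\alpha_i+\alpha_j}\Big)^2
\le\min\Big(1,\frac tL\Big)\le\frac{\log(1+t)}{\log(1+L)}\le\lambda_i ,$$
where the second inequality uses the concavity of the logarithm. This proves the first assertion. The second follows from $\psi\le A=\sum\alpha_i\partial_{\alpha_i}A$. The right guard is treated in the same way.

(c) We have $\partial_{z_j}\psi=\kappa_P\,\partial_{z_j}P$ and
$$\partial_{z_j}P=\Big(\frac{Z_{j+1}}{Z_j}\Big)^2+\sum_{l<j}\Big(\frac{z_l}{Z_l}\Big)^2. \tag{3}$$
Both assertions follow from $(z_l/Z_l)^2\le\min\{1,\log(Z_l/Z_{l+1})\}$.

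(d) Set every guard coordinate equal to $1/L$. Set $z_i=2^{-i}$ for $i\le K$, and $(z_{K+1},\zeta)=(t,1/L-t)$. The total mass is 3.

For $0<t<1/L$ we have $A=B=(L-1)/(4L)\ge1/8$, and $Z_{i+1}\le z_i$ for $i\le K$. Hence $P\le1/2$ and $\kappa_P=(1+2P/A)^{-2}\ge1/81$. By (3), $dP/dt\ge K/4$. So $d\psi/dt\ge K/324$. Take the vectors at $t=1/L$ and $t=0$ and divide them by 3. ∎

## 4. The function on a tree

Let $\ell\ge2$, and let $R$ be an interval of $\ell d^L$ integers. Divide $R$ into $d$ equal consecutive intervals, its *children*, and repeat until generation $L$. The intervals obtained, including $R$, are the *nodes*. Those of generation $L$ have $\ell$ points and are the *leaves*. The others are *inner* nodes.

The children $Q_1<\dots<Q_d$ of an inner node $Q$ correspond to the coordinates in Section 3. So $Q$ has a left guard, which is an initial segment of $Q$, then the $z$-children, a $\zeta$-child, and a right guard. Put
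$$m_Q(u)=(u(Q_1),\dots,u(Q_d)),\qquad 
\Psi_R(u)=\sum_{Q\text{ inner}}\psi(m_Q(u))\qquad(u\in\mathcal M).$$
The function $\Psi_R$ is regular, vanishes on point masses, and satisfies
$$0\le\Psi_R(u)\le L\,u(R). \tag{4}$$

The sum of $\operatorname{Var}_{m_Q(u)}(m_Q(h))$ over the inner nodes of positive mass telescopes. It is at most $\sum_V h(V)^2/u(V)$, summed over the leaves of positive mass. Lemma 5(a) and Cauchy–Schwarz therefore give
$$|D^2\Psi_R(u)[h]|\le15\,\|h1_R\|_u^2. \tag{5}$$

The next proposition is the main estimate. Its constant does not depend on $K$ or $\ell$.

**Proposition 6.** *For every balanced system in $\mathcal M$, we have $\Delta\Psi_R\le45\,w(R)$.*

*Proof.* **Step 1: linearization.** Let $f(\theta)=\Psi_R((1-\theta)u+\theta v)$. Then $f'(1/2)=\langle\nabla\Psi_R(w),v-u\rangle$. Since $u$ and $v$ are disjoint, (5) gives
$$|f''(\theta)|\le15\Big(\frac{u(R)}{1-\theta}+\frac{v(R)}{\theta}\Big)\qquad(0<\theta<1).$$
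Taylor's formula at $1/2$, extended to the endpoints by continuity, yields
$$|f(1)-f(0)-f'(1/2)|\le\int_0^1\min(\theta,1-\theta)|f''(\theta)|\,d\theta\le15\,w(R).$$
The same estimate holds for each pair $(u_n,v_n)$, with $w_n(R)$ on the right.

For $s\in Q_i\cap\operatorname{supp}w$, put
$$g_Q^w(s)=\partial_i\psi(m_Q(w)),\qquad \lambda_Q(s)=\lambda_i(m_Q(w)).$$
Set both functions equal to zero elsewhere, and define $g_Q^{w_n}$ in the same way from $w_n$. All these functions are nonnegative. We have shown that
$$\Delta\Psi_R\le30\,w(R)+\sum_n\sum_{Q\text{ inner}}T(n,Q),\qquad 
T(n,Q)=\langle g_Q^w-g_Q^{w_n},\,v_n-u_n\rangle. \tag{6}$$
By nonnegativity and Euler's identity,
$$T(n,Q)\le\langle g_Q^w,v_n-u_n\rangle+\psi(m_Q(w_n)). \tag{7}$$

**Step 2: the terms that vanish.** Let $I_n$ be the smallest interval containing $\operatorname{supp}w_n$. These intervals are disjoint, and $w_n=w1_{I_n}$. We have $T(n,Q)=0$ in each of three cases:

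- $Q\cap I_n=\emptyset$.
- $Q\subset I_n$, because then $m_Q(w)=m_Q(w_n)$.
- $I_n$ lies in one child of $Q$, because then both gradients are constant on $\operatorname{supp}w_n$, and $|u_n|=|v_n|$.

In the remaining cases, either $Q$ is the smallest node containing $I_n$, or $Q$ *crosses* $I_n$. Crossing means that the two intervals meet and neither contains the other.

**Step 3: the smallest node containing $I_n$.** Suppose that this node $Q$ exists and is inner. Write $g=g_Q^w$ and $a=|u_n|=|v_n|$. Then
$$\langle g,v_n-u_n\rangle=\frac1a\sum_{s,t}u_n(s)v_n(t)\big(g(t)-g(s)\big),$$
and $s<t$ in every nonzero term. If $t$ is not in a $z$-child, then $g(t)-g(s)\le1$ by Lemma 5(b).

Suppose $t$ lies in the child $z_j$. Then $s$ lies in a child $z_i$ with $i\le j$, or in the left guard, in which case we put $i=0$. If $i=j$, then $g(t)=g(s)$.

If $i<j$, the children $z_{i+1},\dots,z_{j-1}$ lie in $I_n$. So the vector $m_Q(w)$ satisfies $Z_{i+1}-Z_j\le2a$. Also $Z_j\ge\nu(t)$, where $\nu(t)$ is the $v_n$-mass of the points $\ge t$ that lie in $z$-children. By Lemma 5(c), in all these cases
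$$g(t)-g(s)\le2+\log\big(1+2a/\nu(t)\big).$$

Since $\log(1+2a/r)$ decreases in $r$, summing over the points $t$ in $z$-children gives
$$\sum_t v_n(t)\log\Big(1+\frac{2a}{\nu(t)}\Big)\le\int_0^a\log\Big(1+\frac{2a}r\Big)dr=a\log\frac{27}4\le2a.$$
Hence $\langle g,v_n-u_n\rangle\le4a$, and (7) gives $T(n,Q)\le6a=3w_n(R)$. There is at most one such node for each $n$, so these terms contribute at most $3w(R)$ to (6).

**Step 4: crossing nodes.** We claim that if an inner node $Q$ crosses $I_n$, then
$$T(n,Q)\le\langle g_Q^w,w_n\rangle+\psi(m_Q(w_n))\le2\langle\lambda_Q,w_n\rangle. \tag{8}$$
The first inequality follows from (7). For the second, note that $I_n\cap Q$ is an initial or a final segment of $Q$. So it is contained in a guard or it contains a guard.

- If it is contained in a guard, then $\psi(m_Q(w_n))=0$, and $g_Q^w\le\lambda_Q$ on $I_n$ by Lemma 5(b).
- If it contains a guard, then each of the two terms is at most $\psi(m_Q(w))$, by Euler's identity and by monotonicity respectively. Lemma 5(b), applied to that guard, gives $\psi(m_Q(w))\le\langle\lambda_Q,w_n\rangle$.

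This proves (8). It remains to sum it.

Fix $s\in\operatorname{supp}w_n$. The inner nodes that contain $s$ and cross $I_n$ belong to consecutive generations. Indeed, the condition $Q\not\supset I_n$ passes to smaller nodes, and $Q\not\subset I_n$ passes to larger ones.

Let $S\subset R$ be the set of $s\in\operatorname{supp}w$ for which such nodes exist. For $s\in S$, let $U(s)$ be the largest of them. Let $V(s)$ be the child, containing $s$, of the smallest. The values $\lambda_Q(s)$ telescope, so
$$\sum_n\ \sum_{Q\text{ crosses }I_n}\langle\lambda_Q,w_n\rangle
=\frac1{\log L}\sum_{s\in S}w(s)\log\frac{w(U(s))}{w(V(s))}. \tag{9}$$

We count the pairs $(U,V)$ that occur. A given $U$ crosses at most two intervals $I_n$, and it contains exactly one endpoint of each. Every node inside $U$ that crosses $I_n$ contains that endpoint, so there are at most $L$ such inner nodes for each of these $n$. Thus at most $2dL$ nodes $V$ occur with a given $U$.

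The points with a given pair $(U,V)$ lie in $V$. Consequently
$$\sum_{s\in S}w(s)\frac{w(U(s))}{w(V(s))}\le2dL\sum_{U\text{ inner}}w(U)=2dL^2w(R)\le L^6w(R).$$
Now apply $\log x\le6\log L-1+x/L^6$. It shows that (9) is at most $6w(R)$. By (8), the crossing terms contribute at most $12w(R)$ to (6).

Altogether, $\Delta\Psi_R\le(30+3+12)\,w(R)$. ∎

There is no uniform bound in the opposite direction.

**Proposition 7.** *There is a normalized balanced system of point masses, each placed at one of the last two points of a leaf, such that*
$$\Psi_R(u)-\Psi_R(v)\ge K/1500.$$

*Proof.* Declare $R$ *live*, with weight $\mu_R=1$. At each live inner node $Q$, do the following.

- Put an atom of $u$ at the last point of the child $z_{K+1}$, and an atom of $v$ at the last point of the child $\zeta$. Give each atom mass $\mu_Q/(3L)$.
- Declare every other child $Q_i$ live, with weight $\mu_Qm_i^-=\mu_Qm_i^+$.

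At each live leaf $Q$, put an atom of $u$ at the penultimate point and an atom of $v$ at the last point, each of mass $\mu_Q$.

The pairs of atoms lie in disjoint intervals, so they form a balanced system. Induction from the leaves gives $u(Q)=v(Q)=\mu_Q$ for every live node. Hence $m_Q(u)=\mu_Qm^-$ and $m_Q(v)=\mu_Qm^+$ at every live inner node. Any other inner node contains at most one atom and contributes nothing.

The live nodes of generation $j$ have total weight $(1-\frac1{3L})^j$, which is at least $2/3$ for $j<L$. Lemma 5(d) now gives
$$\Psi_R(u)-\Psi_R(v)\ge\frac{2L}3\cdot\frac K{972L}\ge\frac K{1500}.\qquad∎$$

## 5. Proof of Theorem 1

We first average over translates in order to control $\tau$. Given $K$, put $M=4^K$ and $\ell=M+1$. For an interval $R$ of length $\ell d^L$, define
$$\Phi_R=\frac1M\sum_{r=0}^{M-1}\Psi_{R+r},\qquad J=\bigcup_{r=0}^{M-1}(R+r).$$
The function $\Phi_R$ depends only on the coordinates in $J$. By (5) and Proposition 6,
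$$|D^2\Phi_R(u)[h]|\le15\|h1_J\|_u^2,\qquad \Delta\Phi_R\le45\,w(J). \tag{10}$$

The last two points of a leaf $V$ belong to $V+r$ for all $0\le r<M$. So the system in Proposition 7 satisfies
$$\Phi_R(u)-\Phi_R(v)=\Psi_R(u)-\Psi_R(v)\ge K/1500. \tag{11}$$
Finally, $\Psi_{R+r}(\tau^ku)=\Psi_{R+r-k}(u)$. Cancelling common terms and using (4), we get, for $|u|=1$,
$$|\Phi_R(\tau^ku)-\Phi_R(u)|\le L\min(1,|k|/M)=\min(2^K,|k|2^{-K}). \tag{12}$$

For each $K\ge1$ choose two such intervals $R_K^\pm$. Place them so that all the associated intervals $J_K^\pm$ are pairwise disjoint, with $J_K^+$ in the positive integers and $J_K^-$ in the negative integers. Choose $\varepsilon>0$ with
$$15\varepsilon\le\min(1/p,\,1-1/p),\qquad e^{90\varepsilon}\le1+\eta,$$
and set
$$H=\frac1p\operatorname{Ent}+\varepsilon\Phi,\qquad \Phi=\sum_{K\ge1}\big(\Phi_{R_K^+}+\Phi_{R_K^-}\big).$$
On each finite-dimensional coordinate cone this is a finite sum.

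By (10) and (1), $|D^2\Phi(u)[h]|\le15\operatorname{Var}_u(h)$. Thus $H$ and $\operatorname{Ent}-H$ are concave on every open face, and by continuity they are concave on $\mathcal M$. Let $E$ be the space given by Lemma 4. We check the four assertions.

1. A normalized balanced system has $|w|=2$, so (10) gives $\Delta H\le90\varepsilon$. Apply Lemma 4(a).

2. The system in (11) has $\operatorname{Ent}(u)=\operatorname{Ent}(v)$. By Lemma 4(b), the restriction of $E$ to $J_K^\pm$ has left-shift constant at least $e^{\varepsilon K/1500}$, which tends to infinity.

3. Splitting the sum at $2^K=\sqrt{|k|}$ gives $\sum_K\min(2^K,|k|2^{-K})\le4\sqrt{|k|}$. By (12) and Lemma 4(c), $\|\tau^k\|\le e^{8\varepsilon\sqrt{|k|}}$.

4. Partition $\mathbb Z$ into the intervals $J_K^\pm$ and the remaining singletons. For $|u|=1$, summing over the members $J$ of this partition gives
$$H(u)=\sum_JH(u1_J)+\frac1p\sum_Ju(J)\log\frac1{u(J)}.$$
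In (2), maximize first with the masses $u(J)$ fixed, and then over those masses. The result is $\|x\|^p=\sum_J\|x1_J\|^p$. ∎

## 6. Proof of Theorem 2

Take $E$ from Theorem 1. Let $f^{**}(t)=t^{-1}\int_0^tf^*$, where $f^*$ is the decreasing rearrangement of $|f|$. On $[0,\infty)$ define
$$\|f\|_X=\big\|\big(2^{n/p}f^{**}(2^n)\big)_{n\in\mathbb Z}\big\|_E.$$
Since $f\mapsto f^{**}(t)$ is subadditive and respects increasing limits, this is an r.i. norm with the Fatou property. On $[0,1]$, use its restriction.

If $f=\chi_{[0,t]}$, the sequence above is $2^{n/p}\min(1,t2^{-n})$. Its $\ell_1$ and $\ell_\infty$ norms are both comparable to $t^{1/p}$, and hence so is its norm in $E$.

The dilation $f\mapsto f(\cdot/2^k)$ has norm at most $2^{k/p}\|\tau^k\|$. Testing on characteristic functions shows that its norm is at least a constant times $2^{k/p}$. Since $\|\tau^k\|$ grows subexponentially, both Boyd indices equal $p$.

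Now let $f=\sum c_n\chi_{[2^n,2^{n+1})}$ and $x(n)=2^{n/p}|c_n|$. Monotonicity and subadditivity of $f^{**}$ give
$$x(n)\le2^{n/p}f^{**}(2^n)\le\sum_{k\ge0}2^{-k/p}x(n+k)+\sum_{k\ge1}2^{-k(1-1/p)}x(n-k).$$
By assertion 3 of Theorem 1, the right side is an absolutely convergent series of operators on $E$, applied to $x$. Thus $\|f\|_X$ is equivalent to $\|x\|_E$.

Up to equivalence of norms, $E_X$ is therefore a weighted copy of $E$, or of its restriction to the negative integers. So $X$ is stretchable and not compressible. Starting from the order reversal of $E$ gives $Y$.

The assertions about couples follow from Kalton's theorem, since $L_q$ is stretchable and compressible and has both Boyd indices equal to $q$. ∎

## 7. Proof of Theorem 3

### Part 1

Assume $\operatorname{rs}(E)=1$. Let $x_0<y_0<\dots<x_{n+2}<y_{n+2}$ be positive and normalized. We shall prove that, for $c_i>0$,
$$\Big\|\sum_{i=1}^nc_ix_i\Big\|\le e^{76}\Big\|\sum_{i=1}^nc_iy_i\Big\|. \tag{13}$$
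Treating the first pair and the last two pairs of a general system separately then gives $\operatorname{ls}(E)\le e^{76}+3$.

**Reduction to entropies.** Normalize the left side of (13) to be 1. Take a positive norming functional $x^*$ for that vector, and put $a_i=c_ix^*(x_i)$. Then $a$ is a probability vector. For an interval $Q\subset[1,n]$ define
$$H_x(Q)=\inf\Big\{-\sum_{i\in Q}a_i\log r_i:\ r_i>0,\ \Big\|\sum_{i\in Q}r_ix_i\Big\|\le1\Big\},$$
and define $H_y(Q)$ in the same way. Both vanish on singletons.

Jensen's inequality gives $\sum a_i\log(r_i/c_i)\le\log x^*(\sum r_ix_i)$. Hence $H_x([1,n])=-\sum a_i\log c_i$. Testing $H_y$ with a multiple of $c$ now gives
$$\log\Big\|\sum c_iy_i\Big\|\ge H_y([1,n])-H_x([1,n]). \tag{14}$$

**Two-block estimates.** For pairs of normalized vectors, write $(x,x')\succeq(y,y')$ if $\|rx+r'x'\|\ge\|ry+r'y'\|$ for all $r,r'$. By hypothesis, this holds whenever $x<y<x'<y'$.

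Put $\phi_i(r,r')=\|rx_i+r'x_{i+1}\|$. Passing through the pair $(y_i,y_{i+1})$ shows that $\phi_i\ge\phi_{i+1}$. For $0\le\theta\le1$ define
$$h_i(\theta)=\inf\{-\theta\log r-(1-\theta)\log r':\ r,r'>0,\ \phi_i(r,r')\le1\}.$$
These functions are concave, and
$$0\le h_{i+1}(\theta)\le h_i(\theta)\le-\theta\log\theta-(1-\theta)\log(1-\theta).$$
By concavity, the increment of $h_i$ over an interval of length $\delta$ lies between $-h_i(1-\delta)$ and $h_i(\delta)$. Therefore
$$|h_i(\theta)-h_i(\theta')|\le2|\theta-\theta'|^{1/2}. \tag{15}$$

Split $Q=[i,j]$ into nonempty intervals $Q'=[i,k]$ and $Q''=[k+1,j]$. Let $X',X''$ be normalized combinations of the $x$-vectors indexed by $Q',Q''$. Let $Y',Y''$ be normalized combinations of the corresponding $y$-vectors. Then
$$(x_{i-1},x_i)\succeq(y_{i-1},y_k)\succeq(X',X''),$$
$$(Y',Y'')\succeq(x_{k+1},x_{j+1})\succeq(y_j,y_{j+1})\succeq(x_{j+1},x_{j+2}).$$

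Put $\theta_Q=a(Q')/a(Q)$, choosing any value in $[0,1]$ if $a(Q)=0$. In the infima defining $H_x(Q)$ and $H_y(Q)$, normalize the two pieces separately. The two chains above give
$$H_x(Q)\le H_x(Q')+H_x(Q'')+a(Q)h_{i-1}(\theta_Q),$$
$$H_y(Q)\ge H_y(Q')+H_y(Q'')+a(Q)h_{j+1}(\theta_Q).$$
So the cost of this split, in an upper bound for $H_x-H_y$, is $a(Q)f_Q(\theta_Q)$, where $f_Q=h_{i-1}-h_{j+1}\ge0$.

**Summing the costs.** Consider a family of disjoint intervals $Q$, each with $a(Q)\le2^{-t}$. Each difference $h_l-h_{l+1}$ occurs in at most two of the functions $f_Q$, so $\sum_Q f_Q\le2$ pointwise. By (15),
$$f_Q(\theta_Q)\le\delta^{-1}\int_0^1f_Q+4\sqrt\delta\qquad(0<\delta\le1).$$
Taking $\delta=2^{-t/2}$ shows that splitting every interval of the family once costs at most $6\cdot2^{-t/4}$.

Now split $[1,n]$ into singletons in rounds $t=0,1,\dots$. Round $t$ starts with disjoint intervals of mass at most $2^{-t}$. In each of them choose a median index, so that the parts strictly to its left and to its right each have at most half the mass. Separate these parts from the median by at most two splits, and pass the nonempty ones to the next round.

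Each round involves at most two families of disjoint intervals. Hence
$$H_x([1,n])-H_y([1,n])\le12\sum_{t\ge0}2^{-t/4}<76.$$
Together with (14), this proves (13).

### Part 2

Let $x_1<y_1<\cdots$ be normalized, let $c_n>0$ with $\max c_n=1$, and put $S=\|\sum c_ny_n\|\ge1$. The terms with $c_n\le1/N$ contribute at most 1 to $\|\sum c_nx_n\|$.

Divide the other terms into at most $\lceil\log_2N\rceil$ groups, according to the conditions $2^{-k-1}<c_n\le2^{-k}$. If $n_1<n_2<\cdots$ lists one group, then $y_{n_1}<x_{n_2}<y_{n_2}<x_{n_3}<\cdots$. Therefore
$$\Big\|\sum_ic_{n_i}x_{n_i}\Big\|\le2^{-k}\Big(1+\operatorname{rs}(E)\Big\|\sum_iy_{n_i}\Big\|\Big)\le2\big(1+\operatorname{rs}(E)\big)S.$$
Summing over the groups proves the assertion.

### Part 3

Take $\ell=2$ and $H=\frac12\operatorname{Ent}+\varepsilon\Psi_R$, with $0<\varepsilon\le1/30$ and $e^{90\varepsilon}\le1+\eta$. Lemma 4 applies by (5) and (1). Restrict the resulting space to $R$. Its dimension is $N=2d^L$, so $\log N\le L^2$ for large $K$. Propositions 6 and 7 give
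$$\operatorname{rs}(E)\le1+\eta,\qquad \operatorname{ls}(E)\ge e^{\varepsilon K/1500}\ge(\log N)^{\varepsilon/3000}.\qquad∎$$
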